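\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\op}{\operatorname}
\newcommand{\Sat}{{\calA_g^{\op{Sat}}}}
\newcommand{\Perf}{{\calA_g^{\op{Perf}}}}
\newcommand{\Abar}{{\overline{\calA}_g}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\supp}{\op{supp}}
\newcommand{\vol}{\op{vol}}
\newcommand{\im}{\op{Im}}
\newcommand{\re}{\op{Re}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Intersection numbers of divisors on toroidal
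compactifications of $\calA_g$ via curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erdenberger, Grushevsky and
Hulek on the intersection numbers of the Hodge class and the boundary
of the perfect cone compactification of $\calA_g$. Their third
non-zero number becomes the integral of a polynomial in one variable.
The method also proves their vanishing conjecture.
\end{abstract}

\section{Introduction}
The moduli stack $\calA_g$ of principally polarized abelian varieties
has dimension $G=g(g+1)/2$ and is not complete. Each of its toroidal
compactifications $\Abar$ maps to the Satake compactification
$\Sat=\calA_g\sqcup\calA_{g-1}\sqcup\ldots\sqcup\calA_0$, on which
the determinant $L$ of the Hodge bundle is ample. The perfect cone
compactification $\Perf$ is distinguished among them by the work of
Shepherd-Barron \cite{sb}. Its boundary $D$ is an irreducible
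$\QQ$-Cartier divisor, and he asked for the numbers
$$
 a_N^{(g)}:=\langle L^{G-N}D^N\rangle_\Perf .
$$
Erdenberger, Grushevsky and Hulek determined them for $N<3g-3$. Our
aim is a simpler proof of their result, in the following form.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{egh}}]\label{main}
Let $g\ge2$. For $N<3g-3$ the number $a_N^{(g)}$ is non-zero if and
only if $N\in\{0,g,2g-1\}$. With $a_0^{(0)}=1$ one has
\begin{align}
 a_0^{(g)}&=(-1)^G2^{-g}G!\prod_{k=1}^g\frac{\zeta(1-2k)}{(2k-1)!!},
 \label{int0}\\
 a_g^{(g)}&=\frac12(-1)^{G-1}(g-1)!\,(G-g)!
 \prod_{k=1}^{g-1}\frac{\zeta(1-2k)}{(2k-1)!!},\label{int1}\\
 a_{2g-1}^{(g)}&=-2^{2g-3}(2g-3)!\;a_0^{(g-2)}
 \int_0^{1/2}(1-v^2)^{g-1}\,dv.\label{int2}
\end{align}
\end{thm}

In \cite{egh} the last number appears as a sum of three terms (I),
(II) and (III). We check in Section \ref{sec:terms} that their sum is
(\ref{int2}). It is conjectured in \cite[Conjecture 1.2]{egh} that
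the pattern of zeroes continues for all $N$. A separate argument in
the last section, based on the same two lemmas as Theorem \ref{main},
proves this.

\begin{thm}\label{all}
Let $D$ be any $\QQ$-Cartier divisor supported on the boundary of any
toroidal compactification $\Abar$. Then
$\langle L^{G-N}D^N\rangle_\Abar=0$ unless $G-N=k(k+1)/2$ for some
$0\le k\le g$.
\end{thm}

Formula (\ref{int0}) is the classical Hirzebruch--Mumford
proportionality formula \cite{mu77}, \cite{vdg1}, and like \cite{egh}
we quote it. All the numbers $a_N^{(g)}$ were found by van der Geer
\cite{vdg2} for $g\le3$, and in \cite{egh4} for $g=4$. The proof in
\cite{egh} expands $D^N$ on a level cover, counts the boundary
strata, and determines the intersection theory of each. It then
applies Grothendieck--Riemann--Roch to a singular family and
evaluates hypergeometric sums by computer. The tautological ring of
that family has recently been determined by Bae, Feusi, Iribar
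L\'opez and Molcho \cite{bfim}, using the Fourier transform and
logarithmic geometry. We know of no other proof of Theorem
\ref{main}, and of no earlier proof of Theorem \ref{all}.

We do not expand $D^N$. Instead we write down a metric on $\calO(D)$
whose curvature form has small rank. The vanishing statements then
hold pointwise, and (\ref{int2}) follows from Stokes' theorem on a
quadrilateral. Besides (\ref{int0}), the proof uses only the
construction of the compactifications. It occupies Sections
\ref{sec:geom}--\ref{sec:rank2}.

Several of the ideas come from elsewhere. Powers of $L$ are moved off
the deep strata as in \cite{vdg2} and \cite{egh}. Section
\ref{sec:rank1} is the metric version of Mumford's description
\cite{mu83} of the normal bundle of $D$. The metric used there is the
invariant metric on Jacobi forms, whose singularities and their
effect on intersection numbers were studied in \cite{bkk} and
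\cite{bbhj1}; the difference $h_1-h_0$ of Section \ref{sec:rank2} is
a smooth analogue of the invariant tropical theta function of
\cite{bbhj2}. Patching along the Satake strata is modelled on Goresky
and Pardon \cite{gp}, and the rank argument on Bott's vanishing
theorem \cite{bott}. Integration by means of a moment map is familiar
from \cite{dh} and from toric geometry.

The ground field is $\CC$. All intersection numbers and integrals are
taken on stacks.

\section{Geometry near a boundary stratum}\label{sec:geom}
Let $\beta_r\subset\Abar$ be the preimage of
$\calA_{g-r}^{\op{Sat}}$, and put $N_r:=G-\dim\calA_{g-r}$. Thus
$$
 N_0=0,\qquad N_1=g,\qquad N_2=2g-1,\qquad N_3=3g-3 .
$$
For $r>g$ we set instead $\beta_r=\emptyset$ and $N_r=\infty$.

We recall the construction of $\Abar$ near
$\beta_r\setminus\beta_{r+1}$ from \cite[Chapter III]{amrt} and
\cite[Chapter IV]{fc}. Let $1\le r\le g$ and $n=g-r$. For $\tau$ in
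the Siegel space $\HH_g$ write
$$
 \tau=\begin{pmatrix}w&z^\top\\ z&\tau'\end{pmatrix},\qquad
 Y=Y_r:=\im w-(\im z)^\top(\im\tau')^{-1}\im z,
$$
where $w$ has size $r\times r$ and $\tau'\in\HH_n$. Then $Y^{-1}$ is
the upper left block of $(\im\tau)^{-1}$. In other words, it is the
Gram matrix of the first $r$ basis vectors of the period lattice
$\ZZ^g+\tau\ZZ^g$, for the Hermitian form of the polarization.

The stabilizer in $\Sp(2g,\ZZ)$ of the span of these vectors contains
the translations of $w$ by $\Sym(r,\ZZ)$, with quotient
$$
 \Gamma_r=\ZZ^{2nr}\rtimes\bigl(\GL(r,\ZZ)\times\Sp(2n,\ZZ)\bigr).
$$
Here $\ZZ^{2nr}$ translates the columns of $z$ by periods of
$B=\CC^n/(\ZZ^n+\tau'\ZZ^n)$. An element $A\in\GL(r,\ZZ)$ sends
$(w,z,Y)$ to $(AwA^\top,zA^\top,AYA^\top)$, and the other two factors
fix $Y$.

The fan defines an embedding $\overline T_r$ of the torus
$\Sym(r,\CC)/\Sym(r,\ZZ)$. Let $X_r$ be the interior of the closure
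of $\HH_g/\Sym(r,\ZZ)$ in $\overline T_r\times\CC^{nr}\times\HH_n$.
The group $\Gamma_r$ acts properly discontinuously on $X_r$, and
$[X_r/\Gamma_r]\to\Abar$ is a local isomorphism. It identifies the
union of the strata whose cones contain a positive definite matrix
with $\beta_r\setminus\beta_{r+1}$. Hence it identifies a
neighborhood of this union with a neighborhood $V_r$ of
$\beta_r\setminus\beta_{r+1}$. The coordinate $\tau'$ gives a
submersion
$$
 p:[X_r/\Gamma_r]\to\calA_n,
$$
which agrees on $\beta_r\setminus\beta_{r+1}$ with the map to $\Sat$.

We describe a Hermitian metric on $\calO(D)$ by its {\it potential}
$f$, defined by $\|1_D\|^2=e^{-4\pi f}$, where $1_D$ is the canonical
section. The metric is smooth if $e^{-4\pi f}/|q|^2$ is smooth and
positive for local equations $q$ of $D$. Its Chern form is then
$\omega=2i\,\partial\bar\partial f$, extended across $D$ by
continuity. Smoothness will be easy to check, because $Y-\im w$ is a
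smooth function of $(z,\tau')$.

To compute Chern forms, put $y=\im\tau'$ and $u=y^{-1}\im z$, and
consider the matrices of $(1,0)$-forms
$$
 \xi=dz-d\tau'\,u,\qquad
 \eta=dw-dz^\top u-u^\top dz+u^\top d\tau'\,u .
$$
As $\eta$ is symmetric, together they have $nr+r(r+1)/2=N_r$ distinct
entries. Let $\xi_j$ be the columns of $\xi$. For a real symmetric
$r\times r$ matrix $Q$ put
$$
 \theta_Q=\sum_{j,k}Q_{jk}\theta_{jk},\qquad
 \theta_{jk}=\frac i2\,\xi_j^\top\wedge y^{-1}\bar\xi_k .
$$

\begin{lm}\label{curv}
Let $f$ be a smooth function of $Y$. Define the symmetric matrix $Q$
by $df=\op{tr}(Q\,dY)$, and let $f_{\mu\nu}$ be the second
derivatives of $f$ in the entries $Y_\mu$ on and above the diagonal.
Then
\begin{equation}\label{ddbar}
 2i\,\partial\bar\partial f=-2\theta_Q+
 \frac i2\sum_{\mu,\nu}f_{\mu\nu}\,\eta_\mu\wedge\bar\eta_\nu .
\end{equation}
For fixed $\tau'$ we have $\theta_Q^{nr}=(nr)!\,(\det Q)^n\vol$,
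where $\vol$ is the translation invariant volume form of mass one on
$B^r$.
\end{lm}
\begin{proof}
Differentiating the definitions of $Y$ and $u$ gives
$2i\,\partial Y=\eta$ and $\bar\partial u=\frac i2y^{-1}\bar\xi$.
Hence
$$
 2i\,\partial\bar\partial Y_{jk}=-\bar\partial\eta_{jk}
 =\bar\partial u_k^\top\wedge\xi_j+\bar\partial u_j^\top\wedge\xi_k
 =-\theta_{jk}-\theta_{kj},
$$
and (\ref{ddbar}) is the chain rule. For fixed $\tau'$ we have
$\xi=dz$, and $\theta_Q$ has matrix $Q\otimes y^{-1}$. Its
determinant is $(\det Q)^n(\det y)^{-r}$, while $B^r$ has Euclidean
volume $(\det y)^r$.
\end{proof}

The second lemma takes care of the Hodge class.

\begin{lm}\label{hodge}
Let $0\le r\le g$ and $N<N_{r+1}$, and suppose that the stack
$U=\Abar\setminus\beta_{r+1}$ is smooth.
\begin{itemize}
\item[{\rm (i)}] The class $L^{G-N}$ is represented by a closed form
$\alpha$ with compact support in $U$.
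\item[{\rm (ii)}] If $N=N_r>0$, one can choose $\alpha$ and shrink
$V_r$ so that $\alpha=p^*\alpha_0$ on $V_r$, where $\alpha_0$ is a
compactly supported form of top degree on $\calA_{g-r}$ with integral
$a_0^{(g-r)}$.
\end{itemize}
\end{lm}
\begin{proof}
A multiple $kL$ embeds $\Sat$ in some $\PP^M$. Let
$\phi:\Abar\to\PP^M$ and $\phi_0:\calA_{g-r}\to\PP^M$ be the induced
maps. Since $N<N_{r+1}$, a general linear subspace of codimension
$G-N$ misses $\phi(\beta_{r+1})$. So $k^{N-G}$ times its class is
represented by a closed form $\psi$ whose support misses
$\phi(\beta_{r+1})$. For (i) take $\alpha=\phi^*\psi$.

For (ii) take $\alpha_0=\phi_0^*\psi$, which represents the top power
of $L$ in genus $g-r$. The maps $\phi$ and $\phi_0\circ p$ agree on
$\beta_r\cap U$, so after shrinking $V_r$ they are uniformly as close
as we wish. Interpolate between them along shortest geodesics, using
a cutoff function on $U$ which is supported in $V_r$ and equals $1$
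near $\beta_r\cap U$. This deforms $\phi|_U$ to a smooth map $\phi'$
equal to $\phi_0\circ p$ near $\beta_r\cap U$. The homotopy is
uniformly small, so all the pullbacks of $\psi$ vanish on a fixed
neighborhood of $\beta_{r+1}$. Thus $\alpha=\phi'^*\psi$ has the same
compactly supported class as $\phi^*\psi$.
\end{proof}

Now let $\Abar=\Perf$ and $r\le2$. The cones which occur are basic
(see Section \ref{sec:rank2}), so $U$ is smooth and $D\cap U$ has
normal crossings. Let $\widetilde D$ be the normalization of
$D\cap U$. For $1\le N<N_{r+1}$ we obtain
\begin{equation}\label{basic}
 a_N^{(g)}=\int_{\widetilde D}\alpha\wedge\omega^{N-1}.
\end{equation}
Here $\omega$ is the Chern form of any smooth metric on
$\calO(D)|_{\widetilde D}$, and the metric need only be defined near
the support of $\alpha$.

\section{Intersections away from $\beta_2$}\label{sec:rank1}
We first treat the range $N<2g-1$.

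\begin{prop}\label{rank1}
We have $a_N^{(g)}=0$ for $0<N<g$ and for $g<N<2g-1$, while
$$
 a_g^{(g)}=\tfrac12(-2)^{g-1}(g-1)!\;a_0^{(g-1)} .
$$
\end{prop}
\begin{proof}
For $0<N<g$ take $r=0$ in Lemma \ref{hodge}. Then $\alpha$ vanishes
near $D$.

For $g\le N<2g-1$ take $r=1$. The boundary of $X_1$ has equation
$e^{2\pi iw}=0$, so the invariant potential $f=Y_1$ defines a smooth
metric. By Lemma \ref{curv} its Chern form is $\omega=-2\theta_{11}$.
This involves only the $g-1$ entries of $\xi$ and their conjugates,
whence
\begin{equation}\label{omegag}
 \omega^g=0 .
\end{equation}
So the integrand in (\ref{basic}) is zero for $N>g$. For $N=g$ we
have $\alpha=p^*\alpha_0$. The fibers of $p$ on $\widetilde D$ are
the quotients $[B/\pm1]$, and by Lemma \ref{curv} the integral of
$\omega^{g-1}$ over each is $\frac12(-2)^{g-1}(g-1)!$.
\end{proof}

\section{Intersections away from $\beta_3$}\label{sec:rank2}
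Now let $2g-1\le N<N_3$, and take $r=2$, $n=g-2$. The metric of the
previous section is singular along $\beta_2$, and we shall replace it
there by a smooth one.

The maximal cones of the perfect cone decomposition for binary forms
are the $\GL(2,\ZZ)$-translates of the basic cone spanned by
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
Its chart has coordinates
$$
 q_1=e^{2\pi i(w_{11}-w_{12})},\qquad
 q_2=e^{2\pi i(w_{22}-w_{12})},\qquad q_3=e^{2\pi iw_{12}},
$$
and $D$ has equation $q_1q_2q_3=0$. Write
$$
 Y_2=\begin{pmatrix}x&s\\ s&t\end{pmatrix},\qquad
 \rho_1=e^{-4\pi(x-s)},\quad\rho_2=e^{-4\pi(t-s)},\quad
 \rho_3=e^{-4\pi s}.
$$
Each $\rho_j$ is $|q_j|^2$ times a smooth positive function.

The group $\GL(2,\ZZ)$ is transitive on the rays of the fan. So over
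$V_2$ we can identify $\widetilde D$ with an open part of
$[E/\Gamma_E]$, where $E\subset X_2$ is the boundary component given
in our chart by $q_1=0$, and $\Gamma_E$ is its stabilizer. The
stabilizer of $E$ in $\GL(2,\ZZ)$ consists of the matrices
$\pm\left(\begin{smallmatrix}\pm1&k\\0&1\end{smallmatrix}\right)$.
It is the product of $\{\pm1\}$, which fixes $Y_2$, and the infinite
dihedral group generated by
\begin{equation}\label{refl}
 (x,s,t)\mapsto(x,-s,t),\qquad (x,s,t)\mapsto(x-2s+t,\;t-s,\;t).
\end{equation}
The translates of our chart under this group cover $E$, and a
fundamental domain for the dihedral group is $0\le s\le t/2$, that is
$\rho_2\le\rho_3\le1$. The function $t:E\to(0,\infty]$ is invariant,
$e^{-4\pi t}=\rho_2\rho_3$ is smooth, and $t=\infty$ exactly over
$\beta_2$. The fundamental domain shows that for $R>0$ the subset
$\{t\ge R\}$ of $[E/\Gamma_E]$ is proper over $\calA_n$.

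Since $Y_1^{-1}$ is the upper left entry of $Y_2^{-1}$, the metric of
Section \ref{sec:rank1} has potential
$$
 Y_1=x+h_0,\qquad h_0:=-s^2/t .
$$
For the second metric we put
$$
 h_1:=-\frac1{4\pi}\log\sum_{k\in\ZZ}
 e^{-4\pi\left((k^2+k+1)t-(2k+1)s\right)} .
$$
The substitutions $k\mapsto-1-k$ and $k\mapsto-k$ show that $x+h_1$
is invariant under (\ref{refl}). Moreover
\begin{equation}\label{series}
 e^{-4\pi(x+h_1)}=\rho_1\rho_2\rho_3\,S,\qquad
 S=\sum_{k\in\ZZ}\rho_2^{k^2+k}\rho_3^{k^2-k}\ge1,
\end{equation}
and the power series $S$ converges for $\rho_2\rho_3<1$. Hence
$x+h_1$ defines an invariant metric which is smooth along all of $E$.

Let $K\subset\widetilde D$ be the preimage of $\supp\alpha$. Choose
an open neighborhood $V'$ of $K\cap\beta_2$ which is relatively
compact in the part of $\widetilde D$ over $V_2$. On the compact set
$K\cap\partial V'$ the function $t$ is finite, so it is less than any
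sufficiently large $R$. Take a smooth function $\chi(t)$ equal to $0$
for $t\le R$ and to $1$ for $t\ge R+1$, and set
$$
 h=(1-\chi)h_0+\chi h_1 .
$$
We use the potential $x+h(s,t)$ on $V'$, and the metric of Section
\ref{sec:rank1} outside $V'$. The two agree near $K\cap\partial V'$,
so we get a smooth metric near $K$. By (\ref{omegag}), and since
$N-1\ge g$, only $V'\cap\{t\ge R\}$ contributes to (\ref{basic}).

\begin{prop}\label{rank2}
We have $a_N^{(g)}=0$ for $2g-1<N<3g-3$, and $a_{2g-1}^{(g)}$ is
given by (\ref{int2}).
\end{prop}
\begin{proof}
Apply Lemma \ref{curv} to $f=x+h(s,t)$. All second derivatives
involving $x$ vanish, so $\omega$ involves only the $2n$ entries of
$\xi$, the forms $\eta_{12},\eta_{22}$, and their conjugates. As
$2n+2=2g-2$, we get $\omega^{2g-1}=0$. This proves the vanishing.

Let $N=2g-1$, and choose $\alpha$ and $V_2$ as in Lemma
\ref{hodge}(ii). The compact subsets
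$\{t\ge R\}\cap p^{-1}(\supp\alpha_0)$ of $[E/\Gamma_E]$ decrease to
$K\cap\beta_2$ as $R$ grows, so for large $R$ they lie in $V'$. Hence
$$
 a_{2g-1}^{(g)}=\int_{\calA_n}I\,\alpha_0,
$$
where $I$ is the integral of $\omega^{2n+2}$ over the part $t\ge R$
of a fiber of $[E/\Gamma_E]\to\calA_n$. In Lemma \ref{curv} we now
have
$$
 Q=\begin{pmatrix}1&-v\\ -v&c\end{pmatrix},\qquad
 v:=-\tfrac12h_s,\quad c:=h_t .
$$
On a fiber, and modulo $dz$ and $d\bar z$, we have
$\eta=d\re w+i\,dY$. So the lemma gives
$$
 \frac{\omega^{2n+2}}{(2n+2)!}=4^n(c-v^2)^n\,
 (h_{ss}h_{tt}-h_{st}^2)\,
 \vol\wedge\, d\re w_{12}\wedge ds\wedge d\re w_{22}\wedge dt .
$$
Integration over $\re w_{12},\re w_{22}\in\RR/\ZZ$ and over $B^2$
contributes $1$, and the group $\{\pm1\}$ contributes $\frac12$. Also
$(h_{ss}h_{tt}-h_{st}^2)\,ds\wedge dt=-2\,dv\wedge dc$. Therefore
\begin{equation}\label{fiber}
 I=-4^n(2n+2)!\int_F(c-v^2)^n\,dv\wedge dc,
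\end{equation}
where $F=\{0\le s\le t/2,\ t\ge R\}$ is oriented by $ds\wedge dt$.

In the coordinates $(\rho_2,\rho_3)$ the closure of $F$ is a compact
quadrilateral, with the additional side $\rho_2=0$. Near that side
$h=t-s-\frac1{4\pi}\log S$ by (\ref{series}). Thus $v$ and
$c=1+\rho_2\,\partial\log S/\partial\rho_2$ are smooth on the closed
quadrilateral. On its four sides we have
$$
 \begin{array}{|c|c|c|c|}\hline
 s=0&t=R&s=t/2&\rho_2=0\\ \hline
 v=0&c=v^2&v=1/2&c=1\\ \hline
 \end{array}
$$
The first and third entries follow by differentiating the relations
$h(-s,t)=h(s,t)$ and $h(t-s,t)=h(s,t)+2s-t$, which express invariance
under (\ref{refl}). The second holds because $h=-s^2/t$ for $t\le R$.

The integrand in (\ref{fiber}) has the primitive
$-(c-v^2)^{n+1}dv/(n+1)$, which restricts to zero on the first three
sides. The fourth side is traversed from $s=t/2$ to $s=0$, so along
it $v$ goes from $1/2$ to $0$. By Stokes' theorem
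$$
 I=-\frac{4^n(2n+2)!}{n+1}\int_0^{1/2}(1-v^2)^{n+1}dv .
$$
This does not depend on the fiber. Since $n=g-2$ and
$\int\alpha_0=a_0^{(g-2)}$, we obtain (\ref{int2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{rank1} and \ref{rank2} give the vanishing and
(\ref{int2}). Inserting (\ref{int0}) for genus $g-1$ into Proposition
\ref{rank1} gives (\ref{int1}). No factor in
(\ref{int0})--(\ref{int2}) is zero.
\end{proof}

\section{The terms (I), (II) and (III)}\label{sec:terms}
This section only compares (\ref{int2}) with the expression in
\cite{egh}. Let $N=2g-1$ and $n=g-2$. After inserting the value of
$a_{g-1}^{(g-1)}$ and dividing by $a_0^{(g-2)}$, the three terms of
\cite[Sections 7--9]{egh} are
\begin{align*}
 \text{(I)}&=(-1)^g\frac{(2g-3)!}{4}
 \Bigl(1-\frac1N\sum_{m=1}^{g-1}\binom N{2m}4^mB_{2m}\Bigr),\\
 \text{(II)}&=-\frac{2^{4g}(g-1)!\,(g-2)!+32(-1)^g(2g-3)!}{64N},\\
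 \text{(III)}&=\frac1{12}\sum_{a+b+c=N,\ a,b,c>0}
 \frac{N!}{a!\,b!\,c!}\,C^{a,b},
\end{align*}
where $B_2=\frac16$, $B_4=-\frac1{30},\ldots$ are the Bernoulli
numbers and
$$
 C^{a,b}=(-1)^{a+b+n}\,n!\sum_{i=0}^{\min(a,b)-1}
 \frac{(-4)^i(a-1)!\,(b-1)!\,(2n-2i)!}
 {i!\,(a-1-i)!\,(b-1-i)!\,(n-i)!}.
$$

\begin{rem}
Two of the final expressions are misprinted in the arXiv version of
\cite{egh}. In (I), the Bernoulli sum has lost a factor
$2^{2g-4}(2g-2)!$, which is present in its derivation and is needed
to reproduce the table given there. We have restored it. The
simplified form of (III) gives $0$ for $g=2$, instead of the
tabulated $1/2$. We have used the sum from which it was derived.
\end{rem}

\begin{prop}
Put $\kappa=2^{2g-3}(2g-3)!$ and $\gamma=(-1)^g(2g-3)!/(4N)$. Then
${\rm (I)}=\gamma$ and
$$
 {\rm (II)}=-2\gamma-\kappa\int_0^1(1-v^2)^{g-1}dv,\qquad
 {\rm (III)}=\gamma+\kappa\int_{1/2}^1(1-v^2)^{g-1}dv .
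$$
In particular $a_0^{(g-2)}$ times the sum of the three terms equals
(\ref{int2}).
\end{prop}
\begin{proof}
As $N$ is odd, the $N$-th Bernoulli polynomial vanishes at $1/2$,
that is $\sum_k\binom Nk2^kB_k=0$. So the sum in (I) equals $N-1$.
For (II) use $\int_0^1(1-v^2)^{g-1}dv=4^{g-1}((g-1)!)^2/N!$.

For (III) consider the symmetric polynomial
$\delta=4u_1u_2-(u_3-u_1-u_2)^2$. By the multinomial theorem, the
coefficient of $u_1^{a-1}u_2^{b-1}u_3^{c-1}$ in $\delta^n$ is
$C^{a,b}/((a-1)!(b-1)!(c-1)!)$. Using symmetry and homogeneity for
the second equality, we get
$$
 \text{(III)}=\frac{N!}{12}\int_{[0,1]^3}\delta^n\,du
 =\frac{(N-1)!}{2}\int_{0\le u_3\le u_2\le1}
 \delta(1,u_2,u_3)^n\,du_2\,du_3 .
$$
The substitution $u_3=1-2v+u_2$ turns this into
\begin{multline*}
 4^n(N-1)!\int_{1/2}^1\int_{2v-1}^1(u_2-v^2)^n\,du_2\,dv\\
 =\kappa\int_{1/2}^1\bigl((1-v^2)^{g-1}+(-1)^g(1-v)^{2g-2}\bigr)dv,
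\end{multline*}
and the second summand contributes $\gamma$.
\end{proof}

\section{Numerical values}
Formula (\ref{int2}) can be evaluated by hand:
$$
 \renewcommand{\arraystretch}{1.4}
 \begin{array}{|c|c|c|c|}\hline
 g&a_0^{(g-2)}&\int_0^{1/2}(1-v^2)^{g-1}dv&a_{2g-1}^{(g)}\\ \hline
 2&1&\frac{11}{24}&-\frac{11}{12}\\
 3&\frac1{24}&\frac{203}{480}&-\frac{203}{240}\\
 4&\frac1{2880}&\frac{1759}{4480}&-\frac{1759}{3360}\\
 5&\frac1{181440}&\frac{59123}{161280}&-\frac{59123}{45360}\\
 6&\frac1{1814400}&\frac{488293}{1419264}&-\frac{488293}{13860}\\
 7&\frac{13}{16329600}&\frac{7981087}{24600576}&-\frac{7981087}{378}\\
 \hline
 \end{array}
$$
For $g\le5$ these are the values tabulated in the arXiv version of
\cite{egh}. The last two rows of that table do not match the formulas
recalled in Section \ref{sec:terms}. For $g=6$ its entries (II) and
(III) are doubled, and for $g=7$ its entry (III) is too large by
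$a_0^{(5)}$.

\section{Further comments: the deeper strata}
We finish by proving Theorem \ref{all}. After refining the fan,
pulling back $D$ and passing to a multiple, we may assume that the
stack $\Abar$ is smooth and that $D$ is Cartier. We want a metric on
$\calO(D)$ whose potential is locally a function of some $Y_k$.

Let $T_k^+\subset\overline T_k$ be the interior of the closure of
$\{\im w>0\}$; this is the space $X_k$ in genus $k$. The map
$\tau\mapsto\re w+iY_k$ translates $w$ by a smooth function of
$(z,\tau')$, so it extends to a smooth map $X_k\to T_k^+$. The group
generated by $\GL(k,\ZZ)$ and the compact torus acts properly on
$T_k^+$. Hence the toric divisor corresponding to $D$ admits an
invariant smooth metric. Pulling it back, we get a smooth metric on
$\calO(D)$ over $V_k$ whose potential $f_k$ is a function of $Y_k$.

We shall build cutoff functions from
$$
 \vartheta_k=\sum_{m\in\ZZ^k\setminus0}e^{-4\pi\,m^\top Y_km}.
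$$
This is the pullback of $\sum|e^{2\pi i\,m^\top wm}|^2$, a series of
squared moduli of holomorphic functions on $T_k^+$. The series
converges locally uniformly on $\{\im w>0\}$, hence on $T_k^+$ by the
maximum principle on polydiscs, and so it is real analytic. It
vanishes on the stratum of a cone exactly when the matrices in that
cone have no common null vector. Thus $\vartheta_k$ is a smooth
function on $V_k$ with zero set $\beta_k\setminus\beta_{k+1}$.

Identify the period lattice with $\ZZ^{2g}$. For $0<\eps\le1$ let
$W_\eps(\tau)\subset\QQ^{2g}$ be the span of the lattice vectors of
length less than $\eps$ at $\tau$. This space is isotropic, since the
symplectic product of two such vectors is an integer of absolute
value less than $1$. Call a function on an open subset of $\calA_g$
{\it $\eps$-tame} if, near each $\tau_0$, it is a smooth function of
the Gram matrix at $\tau$ of a basis of $W_\eps(\tau_0)$. Sums and
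products of $\eps$-tame functions are $\eps$-tame.

\begin{lm}\label{tame}
Let $K\subset\Abar\setminus\beta_{r+1}$ be compact.
\begin{itemize}
\item[{\rm (i)}] For small $\eps$ we have $\dim W_\eps\le r$ on
$K\cap\calA_g$.
\item[{\rm (ii)}] For every $\eps$ there is a smooth metric on
$\calO(D)$ near $K$ whose potential is $\eps$-tame.
\end{itemize}
\end{lm}
\begin{proof}
(i) By compactness it suffices to work near a point of
$\beta_k\setminus\beta_{k+1}$ with $k\le r$, and the case $k=0$ is
clear. We may assume that $\tau'$ stays in a compact set and that
$\vartheta_k<e^{-4\pi}$. Let $\lambda=l+\tau m$ be a period, and
split $l=(l_1,l_2)$ and $m=(m_1,m_2)$ into their first $k$ and last
$g-k$ entries. If $m_1\ne0$, then
$$
 \|\lambda\|^2\ge m^\top(\im\tau)\,m\ge m_1^\top Y_km_1>1 .
$$
If $m_1=0$, then $\|\lambda\|$ is at least the length of the period
$l_2+\tau'm_2$ of $B$, which is bounded away from zero unless
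$l_2=m_2=0$. So for small $\eps$ the space $W_\eps$ lies in the span
of the first $k$ basis vectors.

(ii) We use induction on $r$, taking the potential $0$ when $r=0$.
Mahler's transference theorem \cite[Chapter VIII]{cas} says that if a
lattice of rank $r$ has no non-zero vector of length at most
$r!/\eps$, then its dual has $r$ independent vectors of length less
than $\eps$. Apply this to the Gram matrices $Y_r$ and $Y_r^{-1}$. We
get a $\delta>0$ such that $W_\eps$ contains the first $r$ basis
vectors wherever $\vartheta_r<\delta$. On that set all smooth
functions of $Y_r$ are $\eps$-tame.

Choose a relatively compact open neighborhood $V'$ of $K\cap\beta_r$
in $V_r$, and decrease $\delta$ so that $\vartheta_r>\delta$ on
$K\cap\partial V'$. Let $\chi$ be a smooth function of $\vartheta_r$
which is $1$ near $\vartheta_r=0$ and $0$ for
$\vartheta_r\ge\delta/2$. Extended by zero outside $V'$, it is smooth
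and $\eps$-tame near $K$. The compact set $K\cap\supp(1-\chi)$ misses
$\beta_r$, so near it there is a smooth metric with $\eps$-tame
potential $f'$. Then $\chi f_r+(1-\chi)f'$ is the required potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose that $N_r<N<N_{r+1}$. Take $\alpha$ as in Lemma
\ref{hodge}(i), and apply Lemma \ref{tame} to $K=\supp\alpha$. We get
an $\eps$ as in (i), and a metric as in (ii) with potential $f$ and
Chern form $\omega$. Consider a point of $K\cap\calA_g$. Since
$W_\eps$ is isotropic, we can choose a period matrix for this point
such that $W_\eps$ is spanned by the first $k\le r$ basis vectors.
Near it $f$ is a function of $Y_k$ (a constant if $k=0$). By
(\ref{ddbar}), $\omega$ involves only $N_k<N$ forms of type $(1,0)$
and their conjugates, so $\omega^N=0$ at this point. Therefore
$\langle L^{G-N}D^N\rangle_\Abar=\int\alpha\wedge\omega^N=0$.
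\end{proof}

\end{document}
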